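\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sm}{sm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CF}{\mathit{CF}}

\begin{document}

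\title[Shortest paths and the Alishahi--Dowlin conjecture]{Shortest paths, plat closures, and the Alishahi--Dowlin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Dowlin used one of Ozsv\'ath--Szab\'o's Kauffman-states algebras to build a filtered complex whose $E_2$ page is Khovanov homology. They conjectured that its total homology is the knot Floer group $\HFK_2$. We prove this for all links, as an isomorphism of relatively graded modules. We also identify their spectral sequence with an unreduced form of Dowlin's.
\end{abstract}
\maketitle

\section{Introduction}

Knot Floer homology \cite{OSzHFK,RasThesis} is defined by counting holomorphic discs, whereas Khovanov homology \cite{Kh} comes from a cube of resolutions. Ozsv\'ath and Szab\'o \cite{OSzNew} introduced a family of algebras with which knot Floer homology can be approached one slice of a diagram at a time. Manion, Marengon, and Willis \cite{MMW} presented these algebras by quivers with relations and computed their homology. A principal reason for studying the algebras is the hope that they explain how Floer-theoretic invariants are related to quantum ones.

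Alishahi and Dowlin \cite{AD1} made this hope precise. To a plat diagram $P$ of a link $L$, with $2n$ strands, they assign a filtered complex $C_{1\pm1}(P)$ over $\Q$. It is assembled from bimodules over an algebra that they identify with Ozsv\'ath--Szab\'o's $\ov{\mathcal B}'(2n+1,n)$. They prove that the $E_2$ page is Khovanov homology and that the total homology $H_{1-1}(L)$ is a link invariant. Their modules were obtained by guessing the outcome of certain cancellations in a Floer complex, and they conjectured \cite[Section 1]{AD1} that $H_{1-1}(L)$ is Dowlin's $\HFK_2(L)$ \cite{Dow1}, an unreduced version of $\delta$-graded knot Floer homology. For a knot, $\HFK_2$ is the homology of the full knot Floer complex over $\Q[U,V]$ after setting $V=2U$ and $U^2=0$.

In \cite{AD2} they compared their bimodules for open braids with Ozsv\'ath--Szab\'o's, leaving the conjecture about closed diagrams open. We prove it here.

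\begin{theorem}\label{thm:Main}
For every $l$-component link $L\subset S^3$ there is an isomorphism
\[
H_{1-1}(L)\cong \HFK_2(L)
\]
of relatively graded $\Q[X_1,\dots,X_l]$-modules, where $X_j$ acts by a variable on the $j^{th}$ component.
\end{theorem}

Our crossing convention is that of \cite{Dow2}, for which the $E_2$ page is the Khovanov homology of the mirror of $L$. The opposite convention mirrors $L$ throughout. The proof also recovers the hat theory.

\begin{corollary}\label{cor:Hat}
The tensor product of $C_{1\pm1}(P)$ with the Koszul complex on $X_1,\dots,X_l$ has homology $\widehat{\HFK}(L;\Q)\otimes\Q^2$ as a relatively $\delta$-graded vector space. The two generators of $\Q^2$ lie in adjacent degrees.
\end{corollary}

The closest earlier result is Dowlin's proof \cite{Dow2} of Rasmussen's conjectured spectral sequence from Khovanov homology to knot Floer homology. It uses a different complex $C_2^-(D)$, attached to a closed braid $D$ with sufficiently many singular points and derived from the cube of resolutions of \cite{OSzCube,Man}. The two complexes look quite different. Dowlin's modules are cyclic and have non-local relations, while Alishahi--Dowlin's have a generator for each system of $n$ disjoint paths. Most of this paper is devoted to comparing them.

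\begin{theorem}\label{thm:Comparison}
Let $D$ be the closed diagram obtained from $P$ in Definition~\ref{def:D}. Then $D$ belongs to Dowlin's class $\mathcal{D}^{\mathcal R}$. Let $T$ be the product of the two variables at the first cap. With the sign convention of Remark~\ref{rem:Sign}, the complexes $C_{1\pm1}(P)$ and $\Cone\big(T\colon C_2^-(D)\to C_2^-(D)\big)$ are joined by a zig-zag of homogeneous filtered chain maps. These maps are linear over the edge ring of $P$ and induce isomorphisms on the $E_1$ pages.
\end{theorem}

Thus the two spectral sequences agree from $E_1$ onward. To prove this we show that both kinds of module are spanned by integer weightings of the edges, subject to inequalities on the weights of shortest paths from cups to caps. In this description one can glue the caps to the cups one at a time. The modules before and after a gluing turn out to be the two cokernels of a single matrix factorization.

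Dowlin shows that $C_2^-(D)$ computes a Floer complex of the singular link $D$, and that its reduced version computes $\widehat{\HFK}(L)$. For Theorem~\ref{thm:Main} we need an unreduced form of the second statement, which is Proposition~\ref{prop:Smoothing}.

\subsection*{Motivation and further directions}

For the trivial braid, the Alishahi--Dowlin module is $\bigotimes_i\Q[U_{2i-1},U_{2i}]/(U_{2i-1}U_{2i})$. Apart from the ground field, this is a Hom-space of Ozsv\'ath--Szab\'o's algebra with $n$ generating intervals of length two, as in \cite[Section 4]{MMW}. Theorem~\ref{thm:Main} says that inserting ordinary bimodules into this Hom-space, with no higher actions, gives one complex that computes both Khovanov homology and knot Floer homology.

As in \cite{AD1,Dow2}, we work over $\Q$. As in \cite{Dow2}, we do not determine the overall grading shift. We also do not address naturality under link cobordisms.

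\subsection*{Organization}

Section~\ref{sec:Complexes} recalls the two complexes and the facts we quote about them. Section~\ref{sec:Paths} develops the description by shortest paths. We prove Theorem~\ref{thm:Comparison} in Section~\ref{sec:Closing}, and Theorem~\ref{thm:Main} and Corollary~\ref{cor:Hat} in Section~\ref{sec:Total}.

\section{The complexes of Alishahi--Dowlin and Dowlin}\label{sec:Complexes}

\subsection{Factorizations}

Let $R$ be a polynomial ring over $\Q$. A \emph{factorization} is a $\Z/2$-graded $R$-module with an odd endomorphism whose square is multiplication by an element of $R$, the \emph{potential}. Tensor products carry the usual signs, and potentials add. For $f,g\in R$ we write $(f,g)$ for the factorization $R\rightleftarrows R$ with maps $f$ and $g$. The first lemma is a standard cancellation; compare \cite{Eis,KR}.

\begin{lemma}\label{lem:Cancel}
Let $A\rightleftarrows B$ be a factorization in which $f\colon A\to B$ is injective. Let $\K$ be a free factorization such that $(A\rightleftarrows B)\otimes\K$ is a complex. Then its projection to $(\coker f)\otimes\K$ is a quasi-isomorphism.
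\end{lemma}

\begin{proof}
The kernel is $(A\rightleftarrows fA)\otimes\K$, and $f^{-1}\otimes1$ contracts it.
\end{proof}

We normalize the grading $\delta$ so that the variables and the differential have degree $1$. The gradings in \cite{AD1,Dow2} are $-2\delta$ up to a shift. The next lemma reconciles sign conventions.

\begin{lemma}\label{lem:Signs}
Let $(C,\de)$ be a $\delta$-graded complex of $R$-modules. Suppose that the module $C$ has a further $\Z$-grading $\nu$, in which the variables have degree $1$, and that $\de=\sum_j\de_j$ with $\de_j$ of $\nu$-degree $2j$. Put $\de'=\sum_j(-1)^j\de_j$. Then $(-1)^{\lfloor\nu/2\rfloor}$ is an isomorphism $(C,\de)\to(C,\de')$ of complexes of vector spaces, and the two homologies are isomorphic as graded $R$-modules.
\end{lemma}

\begin{proof}
The first claim is immediate. This isomorphism changes the action of each variable by the sign $(-1)^\nu$. The homology is graded by $(\delta,\nu)\in\Z\times\Z/2$. We correct the sign by multiplying by a function $s\colon\Z\times\Z/2\to\{\pm1\}$ with $s(\delta+1,\nu+1)=(-1)^\nu s(\delta,\nu)$.
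\end{proof}

\subsection{The complex $C_{1\pm1}$}\label{sec:AD}

Orient all $2n$ strands of the plat diagram $P$ upward. The $i^{th}$ cup is a vertex $w_i^-$ with two outgoing edges, and the $i^{th}$ cap is a vertex $w_i^+$ with two incoming edges. Let $E$ be the set of edges and $R=\Q[U_e\mid e\in E]$. For $m\in\Z^E$ write $U^m=\prod_e U_e^{m(e)}$. We identify sets of edges with their indicator vectors.

A \emph{resolution} $S$ replaces each crossing either by a $4$-valent vertex or by its oriented smoothing. We put a bivalent vertex on each arc of a smoothing, so that all resolutions have edge set $E$. Vertices other than cups and caps are \emph{interior}. For an interior vertex $v$, let $Q_v$ be the product of the outgoing variables minus the product of the incoming ones. At a $4$-valent vertex or a crossing, we call the left and right incoming edges $a,b$ and the left and right outgoing edges $c,d$. Set
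\[
L_v=U_c+U_d-U_a-U_b,\qquad L_v'=U_a+U_b+U_c+U_d.
\]
The same notation applies to the $4$-valent vertex $w_i$ obtained by gluing $w_i^+$ to $w_i^-$. The \emph{unoriented smoothing} $\sm$ joins $a$ to $b$ and $c$ to $d$ at each $4$-valent vertex.

All paths and walks below are directed. A \emph{$p$-cycle} $Z=(Z_1,\dots,Z_p)$ consists of vertex-disjoint paths $Z_i$ from $w_i^-$ to $w_i^+$. A \emph{cycle} is an $n$-cycle.

\begin{definition}[{\cite[Section 3]{AD1}}]\label{def:AD}
For a cycle $Z$ put $R_Z=\Q[U_e\mid e\notin Z]/(Q_v\mid v\notin Z)$, and let $M(S)=\bigoplus_ZR_Z\,x_Z$. This is an $R$-module, in which a variable $U_e$ with $e\in Z$ acts on $x_Z$ as follows.

Consider discs bounded by two paths with common endpoints, such that the left path lies in $Z$ and contains $e$. If there are any, there is a smallest one $\Delta$. If $\Delta$ exists and its right side meets $Z$ only at its endpoints, then
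\[
U_ex_Z=U^{I+O}x_{Z'}.
\]
Here $Z'$ is obtained by pushing $Z$ across $\Delta$. The set $I$ consists of the edges arriving from outside $\Delta$ at vertices of its left side below $e$. The set $O$ consists of the edges leaving $\Delta$ from vertices of its left side above $e$. The bottom and top vertices of $\Delta$ are excluded. In all other cases $U_ex_Z=0$.

Let $\Mc(S)$ be the quotient of $M(S)$ by the $L_v$ for all $4$-valent interior $v$. Set
\[
C_{1\pm1}(S)=\Mc(S)\otimes\K,\qquad \K=\bigotimes_{i=1}^n(L_{w_i},L'_{w_i}).
\]
\end{definition}

Suppose that $S_x$ and $S_s$ differ at one crossing, which is a vertex $v$ in $S_x$ and is smoothed in $S_s$. Alishahi and Dowlin define $R$-linear \emph{edge maps} $\mathsf d^-\colon\Mc(S_x)\to\Mc(S_s)$ and $\mathsf d^+\colon\Mc(S_s)\to\Mc(S_x)$. The complex $C_{1\pm1}(P)$ is the total complex of the resulting cube, filtered by height in the cube. It uses $\mathsf d^-$ at positive crossings of the braid and $\mathsf d^+$ at negative ones. We need only the following facts from \cite{AD1}.

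\begin{itemize}
\item[(E1)] Up to overall signs, $\mathsf d^-x_Z=x_Z$ if $Z$ misses $v$ or contains $a$ and $c$; $\mathsf d^-x_Z=U_ax_Z$ if $Z$ contains $b$ and $d$; and $\mathsf d^+\mathsf d^-=U_a-U_d$.
\item[(E2)] The homology of $C_{1\pm1}(S)$ is the Khovanov module $\bigotimes\Q[X]/(X^2)$, with one factor for each circle of $\sm(S)$. Each $U_e$ acts as $\pm X$ on the factor of its circle. The edge maps induce Khovanov's merge and split maps up to sign.
\end{itemize}

\begin{remark}\label{rem:Sign}
Our $L_v$ has the sign used in \cite{Dow2}, which is opposite to that in \cite{AD1}. Lemma~\ref{lem:Signs} shows that this affects neither the spectral sequence nor the graded module $H_{1-1}$. Take $\nu$ to be the polynomial degree, plus the Koszul degree in $\K$, minus the number of singularized negative crossings. (Proposition~\ref{prop:AD} specifies the polynomial degree of $x_Z$.) The terms $L_{w_i}$ of the differential have $\nu$-degree $2$, and all the others have $\nu$-degree $0$.
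\end{remark}

\subsection{The complex $C_2^-$}

Let $D$ be a closed braid diagram with some \emph{fixed} singular vertices and a decorated outermost edge. For a resolution $\widehat S$ of its crossings, the \emph{non-local ideal} $\mathcal N(\widehat S)$ has one generator for each disc that has boundary transverse to $\widehat S$ and does not contain the decorated edge. This generator is the product of the variables entering the disc minus the product of those leaving it.

The diagram $D$ belongs to $\mathcal D^{\mathcal R}$ if every $\widehat S$ is connected and the $L_v$ at its singularized crossings form a regular sequence on $R/\mathcal N(\widehat S)$. In that case $C_2^-(D)$ is the total complex of the cube with vertices
\[
R\big/\big(\mathcal N(\widehat S)+(L_v\mid v\text{ a singularized crossing})\big)\otimes\Lc,\qquad \Lc=\bigotimes_{v\text{ fixed}}(L_v,L_v').
\]
Its edge maps are $1\mapsto1$ at positive crossings and $1\mapsto\pm(U_a-U_d)$ at negative ones \cite[Section 2]{Dow2}.

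\begin{definition}\label{def:D}
Form $P'$ from $P$ by inserting singular vertices $g_1,\dots,g_{2n-2}$ just below the caps, in this order from bottom to top, with $g_j$ joining strands $j$ and $j+1$. Form the closed braid $D$ from $P'$ by gluing each $w_k^+$ to $w_k^-$. Its fixed vertices are the $g_j$ and the $w_k$.
\end{definition}

Inserting a pair $g_{2i-1},g_{2i}$ below the caps changes the unoriented smoothing by a planar isotopy, so $\sm(D)$ is a diagram for $L$. The new vertices serve two purposes.
\begin{itemize}
\item[(G1)] The $g_j$ and the caps, with the edges between them, form a connected graph.
\item[(G2)] Every resolution of $P'$ has a path from $w_i^-$ to $w_j^+$ whenever $|i-j|\leq1$.
\end{itemize}

\section{A description of the modules by shortest paths}\label{sec:Paths}

\subsection{Weights and thresholds}

Let $S$ be a resolution of $P$ or of $P'$. We regard $m\in\Z^E$ as a weighting of the edges. Let $\mu(i,j)=\mu_m(i,j)$ be the least weight of a path from $w_i^-$ to $w_j^+$, or $\infty$ if there is no such path. Two paths whose endpoints occur in opposite orders must meet, and we may exchange their final segments. This gives the familiar Monge inequality for planar networks:
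\begin{equation}\label{eq:Monge}
\mu(i,j')+\mu(i',j)\geq\mu(i,j)+\mu(i',j')\qquad\text{for } i\leq i',\ j\leq j'.
\end{equation}

For a vertex $v$, let $\kappa_v\in\Z^E$ be the sum of its incoming edges minus the sum of its outgoing edges. Let $\tau_k^\pm$ be the sum of the two edges at $w_k^\pm$, and put $T_k^\pm=U^{\tau_k^\pm}$ and $\sigma_k=\tau_k^+-\tau_k^-=\kappa_{w_k}$. Adding $\tau_k^+$ to $m$ adds $1$ to column $k$ of $\mu$, and adding $\tau_k^-$ adds $1$ to row $k$.

For $1\leq r\leq n$, let $S_r$ be the graph obtained by gluing $w_k^+$ to $w_k^-$ for all $k>r$, and set
\[
\Lambda_r=\Z^E/\langle\kappa_v\ (v\text{ interior}),\ \sigma_k\ (k>r)\rangle.
\]
The group ring $\Q[\Lambda_r]$ is a graded $R$-module. Call a pair $(i,j)$ \emph{constrained} if $i=j$, or if $|i-j|=1$ and $i,j\leq r$. We use the same word for paths from $w_i^-$ to $w_j^+$. The weight of a constrained path depends only on the class of $m$ in $\Lambda_r$.

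\begin{definition}
A \emph{threshold} is a function $\theta$ from constrained pairs to $\N$ with $\theta(i,i+1)+\theta(i+1,i)\leq1$ for $i<r$. Let $B_\theta\subset\Q[\Lambda_r]$ be the $R$-submodule spanned by the $U^m$ with $\mu_m\geq\theta$ on all constrained pairs.

For $p,q\leq r$, let $\theta$ equal $1$ on the pairs $(i,i+1)$ with $i<q$ and $0$ elsewhere. Let $\theta_i$ be obtained from $\theta$ by raising $\theta(i,i)$ to $1$. Put $F(r,p,q)=B_\theta/\sum_{i\leq p}B_{\theta_i}$, and define
\[
M_r=F(r,r,r),\qquad N_r=F(r,r-1,r-1),\qquad N_r'=F(r,r-1,r).
\]
\end{definition}

Thus $F(r,p,q)$ has a basis consisting of the $U^m$ with $\mu_m\geq\theta$ and $\mu_m(i,i)=0$ for $i\leq p$. We will see that $M_n$ is Alishahi--Dowlin's module and that $N_1$ is Dowlin's.

\subsection{Leftmost cycles}

For a $p$-cycle $Z$, let $m_Z$ be the set of edges that \emph{enter $Z$ from the left}. These are the left incoming edges at those vertices, including caps, where $Z$ uses the right incoming edge.

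Call a vertex of $S_r$ \emph{anchored} if it lies on $Z$ or is one of the $w_i^\pm$ with $i\leq r$. Let $A_Z$ be the image of $\Q[U_e\mid e\notin Z]$ in $\Q[\Lambda_r]$. We make it an $R$-module by letting the variables on $Z$ act by zero. Two weightings that vanish on $Z$ agree in $\Lambda_r$ exactly when they differ by a combination of the $\kappa_v$ with $v$ unanchored.

We use the standard criterion for the existence of potentials, applied with all anchored vertices identified:
\begin{itemize}
\item[(P)] A weighting of $E\setminus Z$ can be made nonnegative by adding such a combination if and only if all closed walks, and all walks between anchored vertices, have nonnegative weight.
\end{itemize}

\begin{lemma}\label{lem:Filtration}
Let $F=M_r$ and $p=r$, or let $F=N_r$ and $p=r-1$. The basis of $F$ is the disjoint union over $p$-cycles $Z$ of the sets
\[
\{U^{m_Z+m'}\mid m'\in\N^{E\setminus Z}\}.
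\]
The module $F$ has a finite filtration whose quotients are the cyclic modules $A_Z\cdot U^{m_Z}\cong A_Z$.
\end{lemma}

\begin{proof}
Let $U^m$ be a basis element and $i\leq p$. The left envelope of two shortest paths from $w_i^-$ to $w_i^+$ is again shortest. Hence there is a leftmost such path $Z_i$, and it has weight zero. If $Z_i$ met $Z_{i+1}$, then $\mu(i,i+1)+\mu(i+1,i)\leq0$, which is excluded. So $Z=(Z_1,\dots,Z_p)$ is a $p$-cycle. We claim that the displayed set consists exactly of the basis elements whose leftmost cycle is $Z$.

Suppose that $m=m_Z+m'$ with $m'\in\N^{E\setminus Z}$. All weights are nonnegative, and $Z$ has weight zero. A path that is somewhere strictly to the left of $Z_j$ and ends at $w_j^+$ contains an edge of $m_Z$. It follows that $\mu(j-1,j)\geq1$ for $1<j\leq p$ and that $Z$ is leftmost.

Conversely, let $U^m$ have leftmost cycle $Z$. Choose the representative $m$ to vanish on $Z$. We verify (P) for $m-m_Z$. By \eqref{eq:Monge},
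\[
\mu(i,k)+\mu(k,j)\geq\mu(i,j)+\mu(k,k)\geq\mu(i,j)\qquad\text{for }i,j\leq k.
\]
Given a walk in $S_r$, we can therefore eliminate its visits to glued vertices, largest index first. This shows that closed walks have nonnegative $m$-weight, and that a walk from $w_i^-$ to $w_j^+$ with $i,j\leq r$ has $m$-weight at least $\mu(i,j)$.

Splitting walks at anchored vertices, it remains to consider a walk $\gamma$ in $E\setminus Z$ whose only anchored vertices are its ends. Extend it along $Z$ to a walk from some $w_i^-$ to some $w_j^+$. Since $\gamma$ does not cross $Z$, we have $|i-j|\leq1$, so its $m$-weight is nonnegative. Only its last edge can belong to $m_Z$. If it does, then $\gamma$ lies immediately to the left of $Z_j$, visits no glued vertex, and has $i\in\{j-1,j\}$. Its $m$-weight is then at least $1$, because $\mu(j-1,j)\geq1$ in the first case and because $Z_j$ is leftmost in the second. This proves the claim.

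Multiplication by $U_e$ either kills a basis element or moves its leftmost cycle weakly to the right, and strictly so when $e\in Z$. A linear ordering of the $p$-cycles that refines the left-to-right order gives the filtration.
\end{proof}

\subsection{Equivalence of descriptions}

\begin{proposition}\label{prop:AD}
There is an isomorphism of $R$-modules $M(S)\to M_n$ sending $x_Z$ to $U^{m_Z}$.
\end{proposition}

\begin{proof}
We first show that the surjection $R_Z\to A_Z$ is injective. Suppose that $m,m'\in\N^{E\setminus Z}$ satisfy $m'=m+\sum_{v\notin Z}t_v\kappa_v$ with $t\neq0$. After exchanging $m$ and $m'$ if necessary, some $t_v$ is positive. Choose a highest vertex $v$ among those maximizing $t_v$. Then $m\geq1$ on the edges leaving $v$. So $m+\kappa_v$ is nonnegative, and $U^{m+\kappa_v}\equiv U^m$ modulo $Q_v$. Induction on $\sum|t_v|$ gives $U^m=U^{m'}$ in $R_Z$.

By Lemma~\ref{lem:Filtration}, we now have a linear bijection $M(S)\to M_n$. It remains to compare the actions of $U_e$ on $x_Z$ for $e\in Z_i$.

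Suppose that $U_eU^{m_Z}\neq0$ in $M_n$. Then some path from $w_i^-$ to $w_i^+$ avoids both $e$ and $m_Z$. It stays weakly to the right of $Z_i$ and misses $Z_{i+1}$. Its detour around $e$ bounds one of the discs of Definition~\ref{def:AD}. Hence $\Delta$ exists, and its right side meets $Z$ only at its endpoints. So the two actions agree whenever Definition~\ref{def:AD} prescribes $U_ex_Z=0$.

In the remaining case we must show that $e+m_Z=I+O+m_{Z'}$ in $\Lambda_n$. Let $\gamma$ be the right side of $\Delta$, including its endpoints. Let $V_-$ and $V_+$ be the other vertices of the left side, below and above $e$ respectively. Let $I_+$ be the set of edges arriving at $V_+$ from outside $\Delta$. Let $J$ be the set of edges of $\Delta$ that end on $\gamma$ but do not belong to $\gamma$. Then $m_Z-m_{Z'}=I+I_+-J$, so we need
\begin{equation}\label{eq:Disc}
e+I_+=O+J\quad\text{in }\Lambda_n.
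\end{equation}

Let $\Omega$ be the set of vertices reachable from $V_+$ within $\Delta\setminus\gamma$. We claim that an edge $e'\neq e$ of $\Delta$ that ends in $\Omega$ or belongs to $J$ must start in $\Omega$. This is clear if $e'$ lies on the left side. Otherwise, extend $e'$ in both directions until it first meets $\de\Delta$. The resulting path ends in $V_+\cup\gamma$, since $\Omega$ lies higher than $V_-$. If it started in $V_-\cup\gamma$, it would cut off a smaller disc of the kind in Definition~\ref{def:AD}. So it starts in $V_+$, and the claim follows.

If $\Omega$ is empty, the claim gives $J=\{e\}$, while $I_+$ and $O$ are empty. Otherwise the edges entering $\Omega$ are $e+I_+$, and those leaving it are $O+J$. Then \eqref{eq:Disc} is the relation $\sum_{v\in\Omega}\kappa_v=0$.
\end{proof}

\begin{proposition}\label{prop:Dowlin}
Let $S$ be a resolution of $P'$, and let $\widehat S$ be the corresponding resolution of $D$. Then $N_1\cong R/\mathcal N(\widehat S)$.
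\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Filtration} with $p=0$, the module $N_1$ is the image of $R$ in $\Q[\Lambda_1]$. The $\kappa_v$ over all vertices of $\widehat S$ sum to zero, so $\sigma_1=0$ in $\Lambda_1$. Hence $\mathcal N(\widehat S)$ lies in the kernel of $R\to N_1$.

Suppose that $m$ and $m'=m+\sum t_v\kappa_v$ are nonnegative, with $t$ nonconstant. Let $\Omega$ be the set of vertices of $\widehat S$ where $t$ is maximal. Then $m\geq1$ on all edges leaving $\Omega$, so we may add $\sum_{v\in\Omega}\kappa_v$ to $m$ and induct on $\max t-\min t$. This shows that the kernel is generated by the binomials of cuts.

Every cut is a disjoint union of minimal cuts. In the connected plane graph $\widehat S$, a minimal cut is the set of edges crossed by a simple closed curve. Since the decorated edge is outermost, we may choose the curve so that the disc it bounds does not contain that edge. So these binomials lie in $\mathcal N(\widehat S)$.
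\end{proof}

\subsection{Regular sequences}

\begin{proposition}\label{prop:Regular}
Consider either of the following situations.
\begin{enumerate}
\item $F=M_n$, and $Y$ is the set of all $4$-valent interior vertices of $S$.
\item $S$ is a resolution of $P'$, $F$ is $M_r$ or $N_r$, and $Y$ is the set of singularized crossings.
\end{enumerate}
Then $(L_v)_{v\in Y}$, in any order, is a regular sequence on $F$ and on each quotient $A_Z$ of its filtration.
\end{proposition}

\begin{proof}
All these modules are graded and finitely generated, so it suffices to treat $A_Z$. Let $E'=E\setminus Z$, and let $V'$ be the set of unanchored vertices. By (P), $A_Z$ is a normal affine semigroup ring of dimension $|E'|-|V'|$. It is Cohen--Macaulay by Hochster's theorem \cite{Hoc}. We must therefore show that the $L_v$ lower its dimension by $|Y|$.

Consider a point of $\operatorname{Spec}A_Z$ at which these $L_v$ vanish. At a bivalent vertex off $Z$, the two variables agree. At a vertex of $Y$ on $Z$, the two variables off $Z$ agree. At a vertex of $Y$ off $Z$, the equations $L_v=Q_v=0$ give $\{U_a,U_b\}=\{U_c,U_d\}$.

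Choose a matching of the incoming with the outgoing edges at each vertex of the last kind. The edges of $E'$ then join into \emph{strands}, none of which is closed because $S$ is acyclic. Our point lies in one of the resulting linear spaces $W$, which has one coordinate per strand. Let $V''$ be the set of unanchored $4$-valent vertices of $S_r$ not in $Y$. Counting the identifications gives
\[
\dim W=|E'|-|V'|-|Y|+|V''|.
\]
In situation (1) the set $V''$ is empty, and we are done.

In situation (2), we show that the $Q_v$ with $v\in V''$ form a regular sequence on $W$. The strands are the edges of a directed graph with vertex set $V''\cup\{*\}$, where $*$ stands for all anchored ends. In-degrees equal out-degrees, and the graph is connected by (G1). It is therefore strongly connected. Choose a path from $*$ to each vertex of $V''$, and weight each strand by the number of chosen paths that use it. At each $v\in V''$, the incoming weight exceeds the outgoing weight by $1$. So the leading term of $Q_v$ is the product of its incoming strands. These leading terms are pairwise coprime, which proves regularity.
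\end{proof}

In situation (1), the ring $A_Z/(L_v)_{v\in Y}$ is Cohen--Macaulay, and its components are the spaces $W$. Each of these has $n$ strands. We record the consequence.

\begin{corollary}\label{cor:Primes}
The module $\Mc(S)$ has a filtration with one cyclic quotient for each cycle $Z$, generated by $x_Z$. The associated primes of this quotient have dimension $n$, and they contain $U_e$ if and only if $e\in Z$.
\end{corollary}

\subsection{Edge maps}

Let $S_x$, $S_s$, and $v$ be as in Section~\ref{sec:AD}, and fix $r$ and a threshold $\theta$. The group $\Lambda_r(S_s)$ is the quotient of $\Lambda_r(S_x)$ by $\rho=c-a$. The paths of $S_s$ are the paths of $S_x$ that make neither of the turns $a\to d$ and $b\to c$. So the projection induces the \emph{unzip map}
\[
u\colon B_\theta(S_x)\to B_\theta(S_s).
\]

Call $m\in\Z^E$ \emph{good} if every constrained path of $S_x$ has weight at least its threshold, except that a path making the turn $a\to d$ may fall short by $1$. In that case $U_aU^m$ and $U_dU^m$ lie in $B_\theta(S_x)$.

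\begin{lemma}\label{lem:Zip}
Every basis element of $B_\theta(S_s)$ has a good representative $m$. The formula $z(U^m)=(U_a-U_d)U^m$, for $m$ good, defines an $R$-linear \emph{zip map}
\[
z\colon B_\theta(S_s)\to B_\theta(S_x)/L_vB_\theta(S_x).
\]
Moreover $zu=U_a-U_d$, and $U_a$ and $U_b$ annihilate the cokernel of $u$.
\end{lemma}

\begin{proof}
Fix any representative. Let $\alpha$ be the minimum of weight minus threshold over constrained paths with the turn $a\to d$. Define $\beta$ likewise for the turn $b\to c$. Adding $\rho$ lowers $\alpha$ by $1$ and raises $\beta$ by $1$. A representative is good when $\alpha\geq-1$ and $\beta\geq0$. So a good representative exists if $\alpha+\beta\geq-1$.

Take one path of each kind, with endpoint pairs $(i,j)$ and $(i',j')$. Exchanging their final segments at $v$ gives two paths of $S_s$. Their total weight is thus at least $\mu(i,j')+\mu(i',j)$, computed in $S_s$. If $(i-i')(j-j')\geq0$, then by \eqref{eq:Monge} this is at least $\theta(i,j)+\theta(i',j')$. Otherwise the two pairs are $(k,k+1)$ and $(k+1,k)$ for some $k$. The total weight is then at least $\mu(k,k)+\mu(k+1,k+1)\geq0$, while the total threshold is at most $1$. In both cases $\alpha+\beta\geq-1$.

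The good representatives form an interval in the direction of $\rho$. If $m$ and $m+\rho$ are both good, then $U^m\in B_\theta(S_x)$. The two candidates for $z$ differ by
\[
(U_a-U_d)(1-U_c/U_a)U^m=-L_vU^m,
\]
where we used $U_aU_b=U_cU_d$. So $z$ is well defined. It is $R$-linear because adding an edge to a good weighting keeps it good.

If $U^m\in B_\theta(S_x)$, then $m$ is good, which gives $zu=U_a-U_d$. For any good $m$, both $U_aU^m$ and $U_dU^m$ lie in the image of $u$. Since $U_d=U_b$ on $B_\theta(S_s)$, the last claim follows.
\end{proof}

A good weighting remains good if we lower or forget thresholds. It also remains good if we add multiples of the $\tau_k^\pm$ and shift the thresholds accordingly. Hence $u$ and $z$ commute with all maps induced by these operations. In particular they descend to the modules $F(r,p,q)$.

\begin{lemma}\label{lem:Commute}
On $M_r$ and $N_r$, modulo the $L_v$ at singularized crossings, the maps $u$ and $z$ at distinct crossings commute.
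\end{lemma}

\begin{proof}
Two unzips clearly commute. A zip commutes with an unzip because smoothing another crossing only removes paths, and so preserves goodness.

For two zips, it suffices by Lemma~\ref{lem:Filtration} to consider $U^{m_Z}$, where $Z$ is a $p$-cycle of the graph smoothed at both crossings. Use primes for the edges at the second crossing. Since $m_Z\geq0$, only paths from $w_i^-$ to $w_{i+1}^+$ with $i<p$ can fall short of their thresholds. In the graph singular at both crossings, such a path starts to the left of $Z_{i+1}$ and ends on it. So it contains an edge of $m_Z$, or makes one of the turns $a\to d$ and $a'\to d'$.

It follows that $m_Z$ is good for the first zip, and that $m_Z+a$ and $m_Z+d$ are good for the second. The composite is $(U_a-U_d)(U_{a'}-U_{d'})U^{m_Z}$, which is symmetric in the two crossings.
\end{proof}

\begin{proposition}\label{prop:EdgeMaps}
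Up to sign, $u$ and $z$ are the edge maps of $C_{1\pm1}$ under Proposition~\ref{prop:AD}, and the edge maps of $C_2^-$ under Proposition~\ref{prop:Dowlin}.
\end{proposition}

\begin{proof}
On $N_1$ we have $u(1)=1$ and $z(1)=U_a-U_d$, as required.

For $M_n$, normalize the signs as in (E1). The definition of $m_Z$ shows that $u$ satisfies the formulas given there for $\mathsf d^-$. So $u-\mathsf d^-$ kills $x_Z$ unless $Z$ makes a turn $a\to d$ or $b\to c$. By Corollary~\ref{cor:Primes}, its image is supported on the $n$-dimensional components belonging to cycles that make such a turn. No cycle of $S_s$ has the same set of edges as one of these. So the support contains no associated prime of $\Mc(S_s)$, and $u=\mathsf d^-$.

Now $(z-\mathsf d^+)u=0$. By Lemma~\ref{lem:Zip}, the image of $z-\mathsf d^+$ is annihilated by $U_a$ and $U_b$. No cycle of $S_x$ contains both $a$ and $b$, so no associated prime of $\Mc(S_x)$ contains both variables. Hence $z=\mathsf d^+$.
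\end{proof}

On each of these cubes, $\delta$ is the polynomial degree plus the number of smoothed positive crossings.

\section{Closing the braid}\label{sec:Closing}

For a resolution of $P'$ and one of our modules $F$, write $\ov F$ for the quotient of $F$ by the $L_v$ at singularized crossings. We use the same symbol for the cube of these modules. Write $\simeq$ for a zig-zag of homogeneous maps of cubes that are linear over the edge ring of $P$ and are quasi-isomorphisms at every vertex of the cube.

\subsection{Adding the fixed vertices}

\begin{lemma}\label{lem:AddG}
We have $C_{1\pm1}(P)\simeq\ov M_n\otimes\Lc$.
\end{lemma}

\begin{proof}
We insert the vertices one pair at a time. Let $S$ be a resolution with the earlier pairs already inserted. Let $S'$ be obtained by adding $g_{2i-1}$, and $S''$ by then adding $g_{2i}$.

Extending a weighting by zero on the two edges above $g_{2i-1}$ preserves $\mu$ and goodness. This defines a map $\iota\colon\Mc(S)\to\Mc(S')$ that commutes with the edge maps. It is compatible with $\K$, because the relation $L_{g_{2i-1}}=0$ identifies the old and new sums of the variables at the $i^{th}$ cap. Following $\iota$ by the unzip at $g_{2i-1}$ gives the identity. By (E2), the vertex homologies are cyclic graded modules, so $\iota$ sends a generator to a generator.

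The zip at $g_{2i}$ merges the small circle of $\sm(S')$ with a different circle. By (E2), it also sends a generator to a generator, and by Lemma~\ref{lem:Commute} it is a map of cubes. Every circle of $\sm(S'')$ contains an edge of $S$, so $z\iota$ is surjective on vertex homology. The smoothings $\sm(S)$ and $\sm(S'')$ have equally many circles, so $z\iota$ is a quasi-isomorphism.

We conclude that $C_{1\pm1}(P)\simeq\big(\ov M_n/(L_{g_1},\dots,L_{g_{2n-2}})\big)\otimes\K$. The $L_{g_j}$ form a regular sequence on $\ov M_n$ by Proposition~\ref{prop:Regular}(1). Applying Lemma~\ref{lem:Cancel} to each factor $(L_{g_j},L'_{g_j})$ of $\Lc$ finishes the proof.
\end{proof}

\subsection{Gluing a cap to a cup}

\begin{proposition}\label{prop:Sequences}
For each resolution of $P'$ there are exact sequences
\begin{align}
0\longrightarrow N_r\xrightarrow{\ T_r^+\ }N_r'\longrightarrow M_r\longrightarrow0&\qquad(1\leq r\leq n),\label{eq:First}\\
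0\longrightarrow N_r'\xrightarrow{\ 1-T_r^-/T_r^+\ }N_r\longrightarrow M_{r-1}\longrightarrow0&\qquad(2\leq r\leq n).\label{eq:Second}
\end{align}
They remain exact on passing from $F$ to $\ov F$, and they are then sequences of commutative cubes.
\end{proposition}

\begin{proof}
Among the constrained entries of $\mu$, multiplication by $T_r^+$ raises $\mu(r-1,r)$ and $\mu(r,r)$ by $1$ and fixes the rest. So it identifies the basis of $N_r$ with the basis elements of $N_r'$ that have $\mu(r,r)\geq1$. The remaining basis elements of $N_r'$ form the basis of $M_r$. This proves \eqref{eq:First}.

For \eqref{eq:Second}, fix a basis element $U^m$ of $M_{r-1}$. Its lifts to $\Lambda_r$ are the classes $m_t=m+t\sigma_r$ with $t\in\Z$. By (G2), the numbers $\mu_m(r-1,r)$ and $\mu_m(r,r-1)$ are finite, and so the $m_t$ are distinct. The lift $m_t$ gives a basis element of $N_r$ exactly when
\[
-\mu_m(r-1,r)\leq t\leq\mu_m(r,r-1).
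\]
This interval is nonempty, since \eqref{eq:Monge} gives
\[
\mu_m(r-1,r)+\mu_m(r,r-1)\geq\mu_m(r-1,r-1)+\mu_m(r,r)\geq0.
\]
For $N_r'$ we have the same interval with its left endpoint removed. The first map in \eqref{eq:Second} sends $U^{m_t}$ to $U^{m_t}-U^{m_{t-1}}$. Thus \eqref{eq:Second} is a direct sum of augmented chain complexes of intervals, and it is exact.

By Proposition~\ref{prop:Regular}(2), the $L_v$ form a regular sequence on the last term of each sequence. So exactness persists after taking quotients. The maps commute with $u$ and $z$ by the observation following Lemma~\ref{lem:Zip}. The cubes $\ov M_r$ and $\ov N_r$ commute by Lemma~\ref{lem:Commute}, and $\ov N_r'$ commutes because it embeds in $\ov N_r$. (For $r=1$ we have $N_1'=N_1$.)
\end{proof}

\begin{proposition}\label{prop:Step}
For $2\leq r\leq n$ we have $\ov M_r\otimes\Lc\simeq\ov M_{r-1}\otimes\Lc$.
\end{proposition}

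\begin{proof}
At a $4$-valent vertex,
\[
L_vL_v'=U_c^2+U_d^2-U_a^2-U_b^2+2Q_v.
\]
On each module $\ov F$, the elements $Q_v$ vanish at all interior vertices, and the $L_v$ vanish at singularized crossings. Summing over the closed diagram, the squares cancel. So the potential of $\Lc$ acts as $2\sum_k(T_k^--T_k^+)$. On $\ov N_r$ and $\ov N_r'$ we have $T_k^\pm=0$ for $k<r$ and $T_k^+=T_k^-$ for $k>r$. The potential therefore acts there as $2(T_r^--T_r^+)$.

Consider the factorization $\ov N_r\rightleftarrows\ov N_r'$ with maps
\[
f=T_r^+,\qquad g=2(1-T_r^-/T_r^+).
\]
Its potential is $2(T_r^+-T_r^-)$, so its tensor product with $\Lc$ is a cube of complexes. It is $\delta$-graded once the grading of $\ov N_r'$ is lowered by $1$. By Proposition~\ref{prop:Sequences}, both $f$ and $g$ are injective, with cokernels $\ov M_r$ and $\ov M_{r-1}$. Two applications of Lemma~\ref{lem:Cancel} give the required maps
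\[
\ov M_r\otimes\Lc\longleftarrow(\ov N_r\rightleftarrows\ov N_r')\otimes\Lc\longrightarrow\ov M_{r-1}\otimes\Lc.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Comparison}]
The resolutions of $D$ are connected by (G1). Propositions~\ref{prop:Dowlin} and \ref{prop:Regular} then show that $D\in\mathcal D^{\mathcal R}$. By Proposition~\ref{prop:EdgeMaps}, $C_2^-(D)\cong\ov N_1\otimes\Lc$. The sequence \eqref{eq:First} with $r=1$ shows that the cone of $T=T_1^+$ on this complex is $\simeq\ov M_1\otimes\Lc$. Finally, Proposition~\ref{prop:Step} and Lemma~\ref{lem:AddG} give
\[
\ov M_1\otimes\Lc\simeq\ov M_2\otimes\Lc\simeq\dots\simeq\ov M_n\otimes\Lc\simeq C_{1\pm1}(P).\qedhere
\]
\end{proof}

\section{The total homology}\label{sec:Total}

\subsection{Floer complexes}

We first recall what we need from \cite[Section 2]{Dow1}. Let $\Hc$ be a multi-pointed Heegaard diagram for $L$. A \emph{region} will mean a component of the complement of the $\alpha$-curves, or a component of the complement of the $\beta$-curves. Each region contains two basepoints that are consecutive along $L$. Since the ambient manifold is $S^3$, the regions generate the group of domains from a generator to itself.

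The \emph{master complex} $\CFK(\Hc)$ counts all holomorphic discs, with one variable for each basepoint. It is a factorization. Its potential is the sum over regions of the product of the two variables, with sign $+$ for $\alpha$-regions and $-$ for $\beta$-regions. Let $\Hc_0$ be a diagram with just two basepoints on each component, and call their variables $U_j$ and $V_j$.

\begin{itemize}
\item[(F1)] By invariance under Heegaard moves and the stabilization formula, $\CFK(\Hc)$ is homotopy equivalent to the tensor product of $\CFK(\Hc_0)$ with one factorization $(f,g)$ for each additional pair of basepoints. The entries $f,g$ are linear. Together they span the same space as the differences between variables two steps apart along $L$.
\item[(F2)] The group $\HFK_2(L)$ is the homology of the cone of $U_1V_1$ on $\CFK(\Hc_0)$, after the substitution $U_j=X_j$, $V_j=2X_j$.
\end{itemize}

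In (F2), the cone accounts for the puncture in Dowlin's definition, and any component may be labeled first. This description is written out for knots in \cite{Dow1}. For links it is the same instance of the K\"unneth formula: puncturing takes a connected sum with the two-component unlink and sets the variables of the new component to zero.

Next, let $\Hc_D$ be the Heegaard diagram for the singular link $D$ used in \cite{Dow2}. It has a basepoint $O_e$ on each edge, a basepoint $X$ wherever one edge continues into another, and a double basepoint $XX$ at each fixed vertex. A region contains either one $X$ and one $O$, or one $XX$ and two $O$'s. The regions on one side of the Heegaard surface contain the incoming $O$'s, and those on the other side contain the outgoing ones.

Let $\CF(\Hc_D)$ count discs with weight $U_e$ at $O_e$, weight $U_e+U_{e'}$ at the $X$ between $e$ and $e'$, and weight $-2$ at each $XX$. The outgoing regions contribute to its potential with sign $+$ and the incoming ones with sign $-$, so that
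\[
\CFK_2^-(D)=\CF(\Hc_D)\otimes\Lc
\]
is a complex. These signs agree with those of the master complex up to a global sign $\eta$, whose value will not matter.

\begin{theorem}[{\cite[Section 6]{Dow2}}]\label{thm:Dowlin}
For $D\in\mathcal D^{\mathcal R}$ there is an $R$-linear quasi-isomorphism $\CFK_2^-(D)\to C_2^-(D)$ of relatively $\delta$-graded complexes.
\end{theorem}

\subsection{Smoothing the fixed vertices}

Let $\mathsf W\subset R$ be the span of the linear forms $U_e-U_{e'}$ at the basepoints $X$, together with the forms $U_a+U_b$ and $U_c+U_d$ at the fixed vertices. We call the pairs $\{a,b\}$ and $\{c,d\}$ at fixed vertices \emph{turnbacks}. Along each component of $L=\sm(D)$, incoming and outgoing turnbacks alternate, so their number is even. Hence $\dim\mathsf W=|E|-l$ and $R/(\mathsf W)=\Q[X_1,\dots,X_l]$, where each $U_e$ maps to $\pm X_j$ for its component $j$.

\begin{proposition}\label{prop:Smoothing}
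There is an $R$-linear, relatively graded quasi-isomorphism from $\CFK_2^-(D)$ to the complex over $R/(\mathsf W)$ obtained from $\CFK(\Hc_0)$ by the substitution $U_j=X_j$, $V_j=2\eta X_j$.
\end{proposition}

\begin{proof}
Erasing the double basepoints of $\Hc_D$ gives a Heegaard diagram $\Hc$ for $\sm(D)$; compare the reduced statement in \cite{Dow2}. We first absorb the scalar weights into the remaining basepoints.

Relative to the master complex of $\Hc$, the count of each domain is multiplied by a nonzero scalar $\chi$, which is multiplicative under juxtaposition. We have $\chi=\eta$ on a region containing an $X$, and $\chi=-2\eta$ on the region of a turnback. Along each component, the $\alpha$- and $\beta$-regions alternate and contain equally many turnbacks. So we can choose nonzero rational numbers $\lambda_p$, one for each basepoint $p$ of $\Hc$, such that $\lambda_p\lambda_q=\chi(A)$ whenever $p$ and $q$ are the basepoints of a region $A$. The characters $\chi$ and $\prod_p\lambda_p^{n_p}$ agree on all domains from a generator to itself. Their ratio can therefore be removed by rescaling generators.

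Thus $\CF(\Hc_D)$ is obtained from $\CFK(\Hc)$ by substituting a linear form $y_p$ for the variable at each $p$. Here $y_p=\lambda_pU_e$ at $O_e$, and $y_p=\lambda_p(U_e+U_{e'})$ at an $X$. For consecutive basepoints $p,q$ on component $j$, both types of region give
\begin{equation}\label{eq:Product}
y_py_q\equiv2\eta X_j^2\pmod{(\mathsf W)}.
\end{equation}

By (F1), $\CFK_2^-(D)$ is homotopy equivalent to $C_0\otimes\K'$. Here $C_0$ is $\CFK(\Hc_0)$ with forms $y_p$ substituted for its variables, and $\K'$ is the tensor product of $\Lc$ with the stabilization factors. The potential of $\K'$ is zero, because $C_0$ and $C_0\otimes\K'$ are complexes.

We count the factors of $\K'$. A component with $x$ basepoints $X$ and $t$ turnbacks has $x+t$ edges and $2x+t$ basepoints. It contributes $x+t/2-1$ stabilization factors. Also, $\Lc$ has one factor for every two turnbacks. So $\K'$ has $s=|E|-l=\dim\mathsf W$ factors.

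The entries of $\K'$ span $\mathsf W$. Indeed, by \eqref{eq:Product}, forms $y_p$ two steps apart agree modulo $\mathsf W$, so all entries lie in $\mathsf W$. Conversely, $L_v$ and $L_v'$ span the same space as $U_a+U_b$ and $U_c+U_d$. The two $O$'s adjacent to an $X$ have the same $\lambda_p$, so the difference of their forms is a nonzero multiple of $U_e-U_{e'}$.

Write $\K'=R\otimes\bigwedge\Q^s$, and write its differential as $\sum_{i=1}^sh_i\gamma_i$, where $h_1,\dots,h_s$ is a basis of $\mathsf W$. Each $\gamma_i$ lies in the $2s$-dimensional space of wedge and contraction operators. The $\gamma_i$ are linearly independent because the entries span $\mathsf W$. They anticommute and square to zero because the potential vanishes. So they span a maximal isotropic subspace, and the irreducible Clifford module $\bigwedge\Q^s$ is free of rank one over the exterior algebra that they generate. This says that $\K'$ is the Koszul resolution of $R/(\mathsf W)$. All of its generators have the same $\delta$-degree, so this identification is graded.

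Since $C_0$ is free and the resolution is finite, $C_0\otimes\K'\to C_0\otimes R/(\mathsf W)$ is a quasi-isomorphism. By \eqref{eq:Product}, in the target we have $U_j=c_jX_j$ and $V_j=2\eta c_j^{-1}X_j$ for some $c_j\in\Q^\times$. Rescaling each generator by a power of $c_j$, according to its $j^{th}$ Alexander grading, makes $c_j=1$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Number the components so that the first contains the first cap. Then $T$ maps to $-X_1^2$ in $R/(\mathsf W)$. The cube filtration is finite, so the maps of Theorem~\ref{thm:Comparison} are quasi-isomorphisms. Combine them with Theorem~\ref{thm:Dowlin} and Proposition~\ref{prop:Smoothing}. We obtain a zig-zag of relatively graded $\Q[X_1,\dots,X_l]$-linear quasi-isomorphisms between $C_{1\pm1}(P)$ and
\begin{equation}\label{eq:Final}
\Cone\Big(X_1^2\ \text{ on }\ \CFK(\Hc_0)\big|_{U_j=X_j,\ V_j=2\eta X_j}\Big).
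\end{equation}

If $\eta=1$, the homology of \eqref{eq:Final} is $\HFK_2(L)$ by (F2). If $\eta=-1$, apply Lemma~\ref{lem:Signs} with $\nu$ equal to the polynomial degree minus the total Alexander grading. A disc of total multiplicity $k$ at the $V$-basepoints has $\nu$-degree $2k$, so the lemma replaces $\eta$ by $1$. The sign of the map $X_1^2$ does not affect its cone. Finally, Remark~\ref{rem:Sign} returns us to the sign convention of \cite{AD1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hat}]
The quasi-isomorphisms above are linear over $\Q[X_1,\dots,X_l]$, so they persist after tensoring with the Koszul complex. The sign change of Remark~\ref{rem:Sign} also persists, if we give the new Koszul differentials $\nu$-degree $0$. The complex \eqref{eq:Final} is free, so tensoring it with the Koszul complex amounts to setting every $X_j=0$. This blocks all basepoints and kills the map $X_1^2$. What remains is two copies of $\widehat{\CFK}(\Hc_0)$, with $\delta$-gradings differing by $1$.
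\end{proof}

\end{document}
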